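\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\sep}{sep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title{The Largest Closed Category of Distance Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove quantitative counterparts of the Smyth and Jung classifications of cartesian closed categories of domains. Among distance domains with finite distances, there is a largest class which contains the unit interval and is closed under tensor products and function spaces. It consists of the bounded FS-domains, and a single function space decides membership. Neither least elements nor countable bases are assumed, and yet no second class arises to play the role of the L-domains. We also find the largest such class of algebraic domains, and show that there is no largest class once infinite distances are admitted.
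\end{abstract}

\maketitle

\section*{Motivation}

The continuous maps between two domains need not form a domain. Deciding when they do led to the two principal classification theorems of the subject. Smyth \cite{Smyth1983} proved that Plotkin's bifinite domains \cite{Plotkin1976} form the largest cartesian closed category of countably based pointed algebraic domains. Jung \cite{Jung1990} proved that every cartesian closed full subcategory of pointed continuous domains consists either of FS-domains or of L-domains. Without least elements there are four maximal categories -- see \cite[\S4.3]{AbramskyJung1994}.

Quantitative domain theory aims at a common extension of domains and complete metric spaces. Its objects are by now well understood, whether one describes them by quasimetrics, by formal balls as in \cite{KostanekWaszkiewicz2011}, or by way-below distances as in \cite{Bice2019}. Its natural function space carries the supremum distance and is adjoint to the tensor product, in which distances are added -- see \cite{Lawvere1973}. Recently Chen and Yang \cite{ChenYang2026} introduced quantitative FS-domains and proved that they form a symmetric monoidal closed category. This supplies a sufficient condition for function spaces to be domains. The theorems of Smyth and Jung concern necessity, and to our knowledge no quantitative theorem of this kind has been available. We prove the following, where $[0,1]$ has its usual quasimetric $(s-t)_+$.

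\begin{quote}
\emph{Suppose a class of distance domains with finite distances contains $[0,1]$ and is closed under tensor products and function spaces. Then all of its members are FS-domains.}
\end{quote}

So the quantitative answer is simpler than the classical one, with one largest category in place of four maximal ones. In fact $[0,1]$ can be replaced by any domain containing a non-constant increasing Lipschitz curve. Some such assumption is needed, since the bounded complete metric spaces are also closed under both constructions.

The classical proofs define maps by cases, e.g.\ by collapsing the complement of a principal ideal to a point. Such maps are rarely nonexpansive, and a distance domain may have very few self-maps at all. We use the tensor product instead. The distance on a tensor square of intervals detects both coordinates and also their sum. Approximation in the function space must then respect addition, and we show that this forces compactness. Next, in the tensor product of $X$ with an interval, the second coordinate can exactly offset the error made by a constant first coordinate. This lets us compare the identity with constant maps, which yields finite separation.

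\section*{Outline}

In \S\ref{Prelim} we fix notation and prove the general facts we need. In \S\ref{FS} we treat the closure properties of FS-domains. This is the direction due to Jung and to Chen and Yang, and we include proofs so that nothing depends on a comparison of conventions.

The main work is in \S\ref{Compactness} and \S\ref{Separation}, where we obtain compactness in Theorem \ref{compact} and finite separation in Theorem \ref{separate}. These give the characterisation of FS-domains in Theorem \ref{main} and the classification in Theorem \ref{dichotomy}. The algebraic case is Theorem \ref{smyth}. Lastly, \S\ref{Infinite} shows what goes wrong with infinite distances and with formal balls of unbounded radius.

\section{Preliminaries}\label{Prelim}

We use the infix notation of \cite{Bice2019}. A \emph{space} is a non-empty set $X$ with a quasimetric $\ee\in[0,\infty]^{X\times X}$, meaning that
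\[x\ee z\leq x\ee y+y\ee z\qquad\text{and}\qquad x\ee y=0=y\ee x\ \Leftrightarrow\ x=y.\]
The same letter serves for every space, and $x\ee$ and $\ee y$ denote the functions obtained by fixing one variable. We call $X$ \emph{bounded} if $\sup\ee<\infty$. Total boundedness always refers to the symmetric distance $\max(x\ee y,y\ee x)$. Compact real intervals carry $s\ee t=(s-t)_+$. A poset becomes a bounded space on setting $x\ee y=0$ if $x\leq y$ and $x\ee y=1$ otherwise.

A net $(x_\lambda)$ is \emph{Cauchy} if $\lim_\lambda\sup_{\mu\geq\lambda}x_\lambda\ee x_\mu=0$. In this case $x_\lambda\ee y$ and $y\ee x_\lambda$ converge in $[0,\infty]$, for every $y$, by the triangle inequality. We denote (Yoneda) limits by
\[x_\lambda\nearrow x\qquad\Leftrightarrow\qquad(x_\lambda)\text{ is Cauchy and }x_\lambda\ee y\rightarrow x\ee y,\text{ for all }y\in X.\]
Limits are unique and satisfy $x_\lambda\ee x\rightarrow0$. We call $X$ \emph{complete} if every Cauchy net has a limit. A \emph{morphism} is a map $f$ which is nonexpansive, i.e.\ $f(x)\ee f(y)\leq x\ee y$, and which preserves these limits. In a compact interval, Cauchy nets converge in the usual sense and their limits are the usual ones. Hence every nonexpansive map out of a compact interval is a morphism.

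The \emph{tensor product} $X\otimes Y$ is the set $X\times Y$, and the \emph{function space} $[X\to Y]$ is the set of morphisms, with the respective distances
\[(x,y)\ee(x',y')=x\ee x'+y\ee y'\qquad\text{and}\qquad f\ee g=\sup_{x\in X}f(x)\ee g(x).\]
Tensor products of complete spaces are complete, with coordinatewise limits. The corresponding facts for function spaces are also standard -- cf.\ \cite{Wagner1997} and \cite[Chapter 7]{Goubault2013}.

\begin{prp}\label{pointwise}
If $X$ and $Y$ are complete then so is $[X\to Y]$, with pointwise limits. Moreover,
\[f_\lambda\nearrow f\quad\text{and}\quad x_\lambda\nearrow x\qquad\Rightarrow\qquad f_\lambda(x_\lambda)\nearrow f(x).\]
\end{prp}

\begin{proof}
Let $f$ be the pointwise limit of Cauchy $(f_\lambda)$ and let $\epsilon_\lambda=\sup_{\mu\geq\lambda}f_\lambda\ee f_\mu$. Then
\begin{equation}\label{below}
f_\lambda(x)\ee y\leq\epsilon_\lambda+f(x)\ee y.
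\end{equation}
Taking limits in $f_\lambda(x)\ee f(x')\leq x\ee x'+f_\lambda(x')\ee f(x')$ shows that $f$ is nonexpansive. If $x_\gamma\nearrow x$ then \eqref{below} gives $f_\lambda(x)\ee y\leq\epsilon_\lambda+\lim_\gamma f(x_\gamma)\ee y$, so $f(x)\ee y\leq\lim_\gamma f(x_\gamma)\ee y$. The reverse inequality holds as $f(x_\gamma)\ee f(x)\rightarrow0$. Thus $f$ is a morphism. Also $f\ee g\leq\lim f_\lambda\ee g$ by pointwise convergence, and \eqref{below} gives the reverse, so $f_\lambda\nearrow f$.

If also $x_\lambda\nearrow x$ then $(f_\lambda(x_\lambda))$ is Cauchy and $f_\lambda(x_\lambda)\ee f(x)\rightarrow0$. Thus, for all $\gamma$,
\[f_\gamma(x)\ee y=\lim_\lambda f_\gamma(x_\lambda)\ee y\leq\epsilon_\gamma+\lim_\lambda f_\lambda(x_\lambda)\ee y\leq\epsilon_\gamma+f(x)\ee y.\]
Now take the limit over $\gamma$.
\end{proof}

So evaluation and composition are morphisms on the relevant tensor products, and morphisms $Z\otimes X\rightarrow Y$ correspond to morphisms $Z\rightarrow[X\to Y]$.

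The \emph{way-below distance} $\dd$ of a complete space is the smallest $[0,\infty]$-valued function such that
\begin{equation}\label{wb}
z_\lambda\nearrow z\qquad\Rightarrow\qquad\lim_\lambda x\ee z_\lambda\leq x\dd y+y\ee z.
\end{equation}
Constant nets and the triangle inequality show that
\[\ee\leq\dd\leq\sup\ee\qquad\text{and}\qquad x'\dd y'\leq x'\ee x+x\dd y+y\ee y'.\]

\begin{dfn}
A net $(x_\lambda)$ \emph{approximates} $x$ if $x_\lambda\nearrow x$ and $x_\lambda\dd x\rightarrow0$. A \emph{(distance) domain} is a complete space in which every point has an approximating net. A class $\mathscr{C}$ of domains, taken up to isometry, is \emph{closed} if
\[X,Y\in\mathscr{C}\qquad\Rightarrow\qquad X\otimes Y\in\mathscr{C}\quad\text{and}\quad[X\to Y]\in\mathscr{C}.\]
\end{dfn}

To construct Cauchy nets we use formal balls in the familiar way -- see \cite{KostanekWaszkiewicz2011} and \cite[\S5]{Bice2019}.

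\begin{lem}\label{ideal}
Take $\phi:X\rightarrow[0,\infty]$. Suppose that, for all finite $F\subseteq X$ and $\epsilon>0$, there is $b\in X$ with
\[\phi(b)<\epsilon\qquad\text{and}\qquad u\ee b\leq\phi(u)+\epsilon,\text{ for all }u\in F.\]
Then there is a Cauchy net $(b_\mu)$ with $\phi(b_\mu)\rightarrow0$ and $\lim u\ee b_\mu\leq\phi(u)$, for all $u\in X$. In particular, any limit $x$ of this net satisfies $\ee x\leq\phi$.
\end{lem}

\begin{proof}
Order $\{(u,r):\phi(u)<r<\infty\}$ by $(u,r)\leq(v,s)\Leftrightarrow u\ee v\leq r-s$. Given finitely many $(u_i,r_i)$ in this set and any $\epsilon>0$ with $\phi(u_i)+2\epsilon\leq r_i$, the hypothesis provides an upper bound $(b,\epsilon)$. So the set is directed, its radii decrease to $0$, and its centres form the required net.
\end{proof}

\begin{prp}\label{interpolation}
In any domain,
\begin{align}
\label{int1}(x_\lambda)\text{ approximates }x\qquad&\Rightarrow\qquad u\ee x_\lambda\rightarrow u\dd x.\\
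\label{int2}z_\lambda\nearrow z\qquad&\Rightarrow\qquad u\dd z_\lambda\rightarrow u\dd z.
\end{align}
\end{prp}

\begin{proof}\
\begin{itemize}
\item[\eqref{int1}] By \eqref{wb}, $\lim u\ee x_\lambda\leq u\dd x$. Conversely, $u\dd x\leq u\ee x_\lambda+x_\lambda\dd x$.

\item[\eqref{int2}] Let $\epsilon_\lambda=\sup_{\gamma\geq\lambda}z_\lambda\ee z_\gamma$. As $u\dd z_\gamma\leq u\dd z_\lambda+\epsilon_\lambda$ for $\gamma\geq\lambda$, the limit $\phi(u)=\lim u\dd z_\lambda$ exists and $\phi\leq\dd z_\lambda+\epsilon_\lambda$. Also $\dd z\leq\phi$, as $z_\lambda\ee z\rightarrow0$. Taking $\lambda$ large and then $b$ far along a net approximating $z_\lambda$, we see from \eqref{int1} that Lemma \ref{ideal} applies. Let $b_\mu\nearrow x$ be the resulting net. Letting $u$ approximate $z_\lambda$ in $u\ee x\leq\phi(u)\leq u\dd z_\lambda+\epsilon_\lambda$ gives $z_\lambda\ee x\leq\epsilon_\lambda$. Hence $z\ee x=0$ and, by \eqref{wb},
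\[\phi(u)\leq\lim_\mu(u\ee b_\mu+\phi(b_\mu))\leq u\dd z.\qedhere\]
\end{itemize}
\end{proof}

\begin{rmk}
Any $\dd$-Cauchy net approximates its limit. Conversely, approximating nets in a domain are $\dd$-pre-Cauchy by \eqref{int2}, so they have $\dd$-Cauchy subnets by \cite[Theorem 7.3]{Bice2017}. Our domains are therefore the quasimetric spaces satisfying the equivalent conditions of \cite[Theorem 3.4]{Bice2019}.
\end{rmk}

\begin{lem}\label{retract}
Let $Z$ be complete. Suppose that, for every $\delta>0$, there are a domain $W$ and morphisms $s:Z\rightarrow W$ and $r:W\rightarrow Z$ with $(rs)\ee\,\id\leq\delta$ and $\id\,\ee(rs)\leq\delta$. Then $Z$ is a domain. In particular, complete retracts of domains are domains.
\end{lem}

\begin{proof}
Fix $z\in Z$. Given $\delta$, let $(w_\lambda)$ approximate $s(z)$. If $y_\gamma\nearrow y$ in $Z$ then
\[\lim_\gamma r(w_\lambda)\ee y_\gamma\leq\delta+\lim_\gamma w_\lambda\ee s(y_\gamma)\leq\delta+w_\lambda\dd s(z)+z\ee y,\]
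so $\limsup r(w_\lambda)\dd z\leq\delta$. As $r(w_\lambda)\nearrow rs(z)$, we also have $\lim u\ee r(w_\lambda)\leq u\dd z+\delta$, for all $u$. Since $\delta$ was arbitrary, Lemma \ref{ideal} applies to $\phi=\dd z$ and yields $b_\mu\nearrow x$ with $b_\mu\dd z\rightarrow0$ and $\ee x\leq\dd z$. Then $x\ee z=\lim b_\mu\ee z=0$ and, for every $\delta$,
\[z\ee x\leq\delta+\lim_\lambda r(w_\lambda)\ee x\leq2\delta.\]
So $x=z$ and $(b_\mu)$ approximates $z$.
\end{proof}

\section{FS-Domains}\label{FS}

Following the approach of \cite{ChenYang2026}, we measure how far a map is from being finitely separated from the identity.

\begin{dfn}
For $f\in[X\to X]$, define
\[\sep(f)=\inf_M\,\sup_{x\in X}\,\min_{m\in M}\,(f(x)\ee m+m\ee x),\]
where $M$ ranges over the non-empty finite subsets of $X$. An \emph{approximate identity} is a net $f_\lambda\nearrow\id$ with $\sep(f_\lambda)\rightarrow0$. An \emph{FS-domain} is a complete space with an approximate identity.
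\end{dfn}

For posets this is Jung's definition, without the requirement of a least element. Every totally bounded complete space is an FS-domain, as $\sep(\id)=0$. This covers finite spaces and compact intervals. A complete metric space is an FS-domain iff it is compact.

\begin{thm}\label{closure}
The FS-domains form a closed class, as do the bounded FS-domains.
\end{thm}

\begin{proof}
First we claim that
\begin{equation}\label{sepwb}
f(x)\dd x\leq\sep(f).
\end{equation}
If $\sep(f)<\epsilon$ and $z_\gamma\nearrow z$ then a single $m$ satisfies $f(z_\gamma)\ee m+m\ee z_\gamma<\epsilon$ for cofinally many $\gamma$. Thus $f(z)\ee m+\lim m\ee z_\gamma\leq\epsilon$ and hence $\lim f(x)\ee z_\gamma\leq x\ee z+\epsilon$. This proves \eqref{sepwb}. So $(f_\lambda(x))$ approximates $x$, for any approximate identity $(f_\lambda)$, and FS-domains are indeed domains.

Let $(f_\lambda)$ and $(g_\mu)$ be approximate identities of $X$ and $Y$. Then $(f_\lambda\otimes g_\mu)$ is an approximate identity of $X\otimes Y$, since $\sep(f\otimes g)\leq\sep(f)+\sep(g)$.

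Define morphisms on $[X\to Y]$ by $\Phi_{\lambda\mu}(h)=g_\mu hf_\lambda$. They form a Cauchy net, as $\Phi_{\lambda\mu}\ee\Phi_{\lambda'\mu'}\leq f_\lambda\ee f_{\lambda'}+g_\mu\ee g_{\mu'}$. By Proposition \ref{pointwise}, $\Phi_{\lambda\mu}\nearrow\id$ and so $\Phi_{\lambda\mu}^2\nearrow\id$. Dropping indices, suppose $M$ and $N$ witness $\sep(f)<\epsilon$ and $\sep(g)<\epsilon$. For each $h\in[X\to Y]$, choose $\tau_h:M\rightarrow N$ with
\[gh(m)\ee\tau_h(m)+\tau_h(m)\ee h(m)<\epsilon.\]
If $\tau_h=\tau_k$ then $gh(m)\ee k(m)<2\epsilon$ on $M$ and hence, for all $x\in X$,
\[ghf(x)\ee k(x)\leq\min_{m\in M}(f(x)\ee m+2\epsilon+m\ee x)<3\epsilon.\]
Thus $\Phi(h)\ee k\leq3\epsilon$ and likewise $\Phi(k)\ee h\leq3\epsilon$, so $\Phi^2(h)\ee\Phi(k)+\Phi(k)\ee h\leq6\epsilon$. Picking one $k$ for each of the finitely many maps $\tau_k$ shows that $\sep(\Phi^2)\leq6\epsilon$. So $(\Phi_{\lambda\mu}^2)$ is an approximate identity. Both constructions preserve boundedness.
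\end{proof}

\section{Compactness}\label{Compactness}

We now turn to the converse.

\begin{center}
\textbf{In this section and the next, $X$ is a domain with $\ee\leq D$,\\ where $0<D<\infty$, and $I=[0,3D]$.}
\end{center}

For an ultrafilter $\UU$ on $X$ and a bounded function $a:X\rightarrow\mathbb{R}$, let $\UU(a)$ denote the limit of $a$ along $\UU$.

\begin{dfn}
We call $X$ \emph{Lawson compact} if, for every ultrafilter $\UU$ on $X$, there is $x\in X$ such that
\begin{equation}\label{Lawson}
u\ee x\ \leq\ \UU(u\dd)\ \leq\ u\dd x,\qquad\text{for all }u\in X.
\end{equation}
\end{dfn}

For posets, \eqref{Lawson} is convergence in the Lawson topology. For metric spaces it is ordinary convergence.

Let $\LL$ consist of those $a:X\rightarrow\mathbb{R}$ such that $a(x)\leq a(y)+x\ee y$, for all $x,y\in X$, and $a(x_\lambda)\rightarrow a(x)$ whenever $x_\lambda\nearrow x$. Each $a\in\LL$ has oscillation at most $D$. Note that $\LL$ contains the constants and is closed under $\vee$, $\wedge$, convex combinations and the addition of constants. It contains each $\ee x$ and, by \eqref{int2}, each $-u\dd$. Since $s_++t_+=\max(0,s,t,s+t)$, any $a,b:X\rightarrow I$ satisfy
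\begin{equation}\label{pairs}
(a,b)\in[X\to I\otimes I]\qquad\Leftrightarrow\qquad a,\ b,\ a+b\in\LL.
\end{equation}

For $a\in\LL$ and non-empty finite $F\subseteq X$, define
\[a_F=\max_{u\in F}\,(a(u)-u\dd)\in\LL.\]
Then $\inf a-D\leq a_F\leq a$. Letting $u$ approximate $x$ shows that $a_F(x)$ increases to $a(x)$ as $F$ increases. Given an ultrafilter $\UU$, define
\begin{equation}\label{pdef}
\phi(u)=\UU(u\dd)\qquad\text{and}\qquad p(a)=\sup_F\,\UU(a_F)=\sup_{u\in X}\,(a(u)-\phi(u)).
\end{equation}
Note that $p(a)\leq\UU(a)$, and that $p$ preserves $\vee$ and commutes with the addition of constants. We aim to show that $p$ behaves like evaluation at a point, and the following is the decisive step.

\begin{lem}\label{additive}
If $[X\to I\otimes I]$ is a domain and $a,b,a+b\in\LL$ then
\[p(a+b)=p(a)+p(b).\]
\end{lem}

\begin{proof}
Adding constants, we may assume that $2D\leq a\leq3D$ and $D\leq b\leq2D$. Let $(a_\lambda,b_\lambda)$ approximate $(a,b)$ in $[X\to I\otimes I]$, so that
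\[\epsilon_\lambda=(a_\lambda,b_\lambda)\dd(a,b)\rightarrow0.\]
As $\UU$ is additive, it suffices to prove
\begin{equation}\label{three}
\UU(a_\lambda)\rightarrow p(a),\qquad\UU(b_\lambda)\rightarrow p(b)\qquad\text{and}\qquad\UU(a_\lambda+b_\lambda)\rightarrow p(a+b).
\end{equation}
For each $u$, we have $\UU(a_\lambda)\geq a_\lambda(u)-\phi(u)\rightarrow a(u)-\phi(u)$, so $\liminf\UU(a_\lambda)\geq p(a)$. By \eqref{pairs}, the same argument applies to $b_\lambda$ and to $a_\lambda+b_\lambda$.

For the upper bounds, let $c=a+b-2D$, so $D\leq c\leq3D$. Then $a_F$, $b_F$ and $c_F$ take values in $I$, and in $[X\to I\otimes I]$ we have increasing nets
\[(a_F,3D)\nearrow(a,3D),\qquad(3D,b_F)\nearrow(3D,b)\qquad\text{and}\qquad(c_F,0)\nearrow(c,0).\]
The distance from $(a,b)$ to each of the first two limits is $0$. Its distance to the third is $2D$, since $(a-c)_++b=(2D-b)+b=2D$ everywhere. So \eqref{wb} yields
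\begin{align*}
\inf_F\,\sup_X\,(a_\lambda-a_F)&\leq\epsilon_\lambda,\\
\inf_F\,\sup_X\,(b_\lambda-b_F)&\leq\epsilon_\lambda,\\
\inf_F\,\sup_X\,(a_\lambda+b_\lambda-c_F)&\leq\epsilon_\lambda+2D.
\end{align*}
Applying $\UU$ and \eqref{pdef}, we get $\UU(a_\lambda)\leq p(a)+\epsilon_\lambda$, $\UU(b_\lambda)\leq p(b)+\epsilon_\lambda$ and
\[\UU(a_\lambda+b_\lambda)\leq p(c)+2D+\epsilon_\lambda=p(a+b)+\epsilon_\lambda.\]
This proves \eqref{three}.
\end{proof}

It remains to recover a point from $p$, which is a quantitative form of the usual proof that domains are sober.

\begin{thm}\label{compact}
If $[X\to I\otimes I]$ is a domain then $X$ is Lawson compact.
\end{thm}

\begin{proof}
Fix $\UU$. By Lemma \ref{additive}, $p(0)=0$ and $p(a)=2p(a/2)$. So, for all $a,b\in\LL$,
\[p(a)+p(b)=2p\big(\tfrac{1}{2}(a+b)\big)=p(a\wedge b)+p(a\vee b).\]
As $p$ preserves $\vee$, it must also preserve $\wedge$. Define
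\[\psi(u)=-p(-u\dd)=\inf_{v\in X}(u\dd v+\phi(v)).\]
Since $\phi(u)\leq u\ee v+\phi(v)$, we have $\phi\leq\psi$.

We claim that Lemma \ref{ideal} applies to $\psi$. Given finite $F\subseteq X$ and $\epsilon>0$, let
\[g=0\wedge\bigwedge_{u\in F}(\psi(u)-u\dd).\]
As $p$ preserves $\wedge$, we have $p(g)=0$, so $g(v)-\phi(v)>-\epsilon$ for some $v$. As $g\leq0\leq\phi$, this implies $\phi(v)<\epsilon$ and $u\dd v<\psi(u)+\epsilon$, for all $u\in F$. By \eqref{int1}, any $b$ far enough along a net approximating $v$ satisfies
\[\psi(b)\leq b\dd v+\phi(v)<\epsilon\qquad\text{and}\qquad u\ee b<\psi(u)+\epsilon,\text{ for all }u\in F.\]

This proves the claim, so we have $b_\mu\nearrow x$ with $\psi(b_\mu)\rightarrow0$ and $\ee x\leq\psi$. By \eqref{wb},
\[\phi(u)\leq\lim_\mu(u\ee b_\mu+\phi(b_\mu))\leq u\dd x.\]
On the other hand, if $(u_\lambda)$ approximates $u$ then
\[u\ee x=\lim_\lambda u_\lambda\ee x\leq\limsup_\lambda\psi(u_\lambda)\leq\lim_\lambda(u_\lambda\dd u+\phi(u))=\phi(u).\]
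Thus $x$ satisfies \eqref{Lawson}.
\end{proof}

\section{Separation}\label{Separation}

Next we extract an approximate identity from $[X\to X\otimes I]$. We write elements of this space as pairs $(f,a)$, where necessarily $f\in[X\to X]$ and $a\in\LL$, and we identify points with constant maps. Recall that a family of subsets of $X$ has a finite subfamily covering $X$ as soon as every ultrafilter contains one of its members.

\begin{thm}\label{separate}
If $X$ is Lawson compact and $[X\to X\otimes I]$ is a domain then $X$ is an FS-domain.
\end{thm}

\begin{proof}
Let $\eta=(\id,3D)$. We claim that every $(f,a)\in[X\to X\otimes I]$ satisfies
\begin{equation}\label{estimate}
\sep(f)\ \leq\ (f,a)\dd\eta+3D-\inf a.
\end{equation}
Denote the right hand side by $\rho$ and take $\delta>0$. Given an ultrafilter $\UU$, take $x$ as in \eqref{Lawson} and let $g=D+\ee x\in\LL$. Then $D\leq g\leq2D$, so each $g_F$ takes values in $I$. By \eqref{pdef} and the first inequality in \eqref{Lawson},
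\begin{equation}\label{gF}
\UU(g_F)\leq D+\sup_{u\in X}\,(u\ee x-\phi(u))\leq D.
\end{equation}
The point of this choice of $g$ is the cancellation
\[\eta(z)\ee(x,g(z))=z\ee x+(3D-D-z\ee x)=2D,\qquad\text{for all }z\in X.\]
If $(m_\mu)$ approximates $x$ then $(m_\mu,g_F)\nearrow(x,g)$ in $[X\to X\otimes I]$, where the pairs $(\mu,F)$ have the product order. By \eqref{wb}, we can therefore choose $m=m_\mu$ and $F$ such that $m\dd x<\delta$ and
\[f(z)\ee m+a(z)-g_F(z)\ \leq\ (f,a)\dd\eta+2D+\delta,\qquad\text{for all }z\in X.\]
By \eqref{gF}, the limit of $f(z)\ee m$ along $\UU$ is at most $\rho+\delta$. By the second inequality in \eqref{Lawson}, $\UU(m\ee)\leq m\dd x<\delta$. Thus $\UU$ contains
\[\{z\in X:f(z)\ee m+m\ee z<\rho+2\delta\}.\]
As $\UU$ was arbitrary, finitely many sets of this form cover $X$, so $\sep(f)\leq\rho+2\delta$. This proves \eqref{estimate}.

Now let $(f_\lambda,a_\lambda)$ approximate $\eta$. Then $f_\lambda\nearrow\id$ and $a_\lambda\rightarrow3D$ pointwise. We have just seen that every ultrafilter contains a ball $\{z:m\ee z<\delta\}$, so finitely many such balls cover $X$. On each of them $a_\lambda\geq a_\lambda(m)-\delta$. Hence $\inf a_\lambda\rightarrow3D$, and \eqref{estimate} gives $\sep(f_\lambda)\rightarrow0$.
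\end{proof}

\section{Classification}\label{Classification}

An \emph{ascent} in a space $Y$ is a non-constant nonexpansive map $\gamma:[0,1]\rightarrow Y$, so
\[s\leq t\qquad\Rightarrow\qquad\gamma(s)\ee\gamma(t)=0\quad\text{and}\quad\gamma(t)\ee\gamma(s)\leq t-s.\]
One ascent is enough to simulate intervals of any length.

\begin{lem}\label{ascent}
Let $Y$ be a complete space with an ascent, and take $R,\delta>0$. Then there are $n\in\mathbb{N}$ and morphisms $s:[0,R]\rightarrow Y^{\otimes n}$ and $r:Y^{\otimes n}\rightarrow[0,R]$ with
\[t-\delta\leq rs(t)\leq t,\qquad\text{for all }t\in[0,R].\]
\end{lem}

\begin{proof}
Let $\gamma$ be an ascent, let $\theta=\delta/(R+1)$, and let $L\in(0,1]$ be the supremum of $(\gamma(t_1)\ee\gamma(t_0))/(t_1-t_0)$ over $t_0<t_1$. Choose $t_0<t_1$ for which this ratio exceeds $(1-\theta)L$. Put $\ell=L(t_1-t_0)\leq1$ and $\sigma(t)=\gamma(t_0+t/L)$. Then $\sigma$ is nonexpansive on $[0,\ell]$ and
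\[t\ \geq\ \sigma(t)\ee\sigma(0)\ \geq\ \sigma(\ell)\ee\sigma(0)-(\ell-t)\ \geq\ t-\theta\ell.\]
Take $n$ with $R\leq n\ell\leq R+1$ and define
\[s(t)=(\sigma(t/n),\ldots,\sigma(t/n))\qquad\text{and}\qquad r(y)=\min(R,\,y\ee s(0)).\]
These are morphisms and $t\geq rs(t)\geq t-n\theta\ell\geq t-\delta$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a complete space with $\ee\leq D$, where $0<D<\infty$, and let $I=[0,3D]$. The following are equivalent.
\begin{enumerate}
\item\label{m1} $X$ is an FS-domain.
\item\label{m2} $X$ belongs to a closed class containing $[0,1]$.
\item\label{m3} $X$ belongs to a closed class, some member of which has an ascent.
\item\label{m4} $[X\to X\otimes I\otimes I]$ is a domain.
\end{enumerate}
\end{thm}

\begin{proof}\
\begin{itemize}
\item[\eqref{m1}$\Rightarrow$\eqref{m2}] This is Theorem \ref{closure}.

\item[\eqref{m2}$\Rightarrow$\eqref{m3}] The identity is an ascent in $[0,1]$.

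\item[\eqref{m3}$\Rightarrow$\eqref{m4}] Let $Y$ be a member with an ascent. Given $\delta>0$, take $n$, $s$ and $r$ from Lemma \ref{ascent} with $R=3D$. As the class is closed, $[X\to X\otimes Y^{\otimes n}\otimes Y^{\otimes n}]$ is a domain. Composing with $\id\otimes s\otimes s$ and $\id\otimes r\otimes r$ gives morphisms from $[X\to X\otimes I\otimes I]$ to this domain and back. Their composite is within $2\delta$ of the identity in both directions, so Lemma \ref{retract} applies.

\item[\eqref{m4}$\Rightarrow$\eqref{m1}] Each factor of a tensor product is a retract of it, and $Y$ is a retract of $[X\to Y]$ via constants and evaluation at a point. So $X$, $[X\to I\otimes I]$ and $[X\to X\otimes I]$ are retracts of $[X\to X\otimes I\otimes I]$ and hence domains, by Lemma \ref{retract}. Now apply Theorem \ref{compact} and then Theorem \ref{separate}.\qedhere
\end{itemize}
\end{proof}

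\begin{thm}\label{dichotomy}
Let $\mathscr{C}$ be a closed class of domains with finite distances. Then every member of $\mathscr{C}$ is bounded and at least one of the following holds.
\begin{enumerate}
\item Every member of $\mathscr{C}$ is an FS-domain.
\item No member of $\mathscr{C}$ has an ascent.
\end{enumerate}
In particular, the bounded FS-domains form the largest closed class of domains with finite distances containing $[0,1]$.
\end{thm}

\begin{proof}
If $c$ is a constant map on $X\in\mathscr{C}$ then $x\ee y\leq\id\,\ee c+c\,\ee\,\id$, for all $x,y\in X$. This bound is finite because $[X\to X]\in\mathscr{C}$. The rest follows from Theorems \ref{main} and \ref{closure}.
\end{proof}

The second alternative, which we do not analyse further, cannot be dropped. Indeed, $\dd=\ee$ in any complete metric space, and so the bounded complete metric spaces form a closed class. By Theorem \ref{main}, the compact ones are the only ones which share a closed class with $[0,1]$.

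As in \cite{Smyth1983}, maximality persists if we only ask for internal homs in the sense of category theory.

\begin{cor}
Let $\mathscr{C}$ be a full subcategory of the domains with finite distances which contains all bounded FS-domains and is monoidal closed with respect to $\otimes$. Then $\mathscr{C}$ has no other objects.
\end{cor}

\begin{proof}
Let $H$ be the internal hom from $X$ to $Y$ in $\mathscr{C}$. Its evaluation map induces a morphism $\theta:H\rightarrow[X\to Y]$ through which every morphism $Z\rightarrow[X\to Y]$ with $Z\in\mathscr{C}$ factors uniquely. Taking $Z$ to be a point shows that $\theta$ is a bijection, so $[X\to Y]$ has finite distances. Taking $Z$ to be a two point subspace of $[X\to Y]$ then shows that $\theta$ is an isometry. So $\mathscr{C}$ is a closed class and Theorem \ref{dichotomy} applies.
\end{proof}

The assumption on $[0,1]$ is automatic if formal balls are available. As in \cite[\S5]{Bice2019}, these are the elements of $X_+=X\times[0,\infty)$ with
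\[(x,r)\ee(y,s)=(x\ee y-r+s)_+.\]
When $X$ is complete, the radii of a Cauchy net in $X_+$ converge, its centres are Cauchy, and its limit is found coordinatewise.

\begin{cor}\label{balls}
The bounded FS-domains form the largest closed class of domains with finite distances which is stable under $X\mapsto X\times[0,1]\subseteq X_+$.
\end{cor}

\begin{proof}
If $(f_\lambda)$ is an approximate identity of $X$ then the maps $(x,r)\mapsto(f_\lambda(x),r)$ form an approximate identity of $X\times[0,1]$, as we see by pairing separating sets with fine finite sets of radii. Conversely, $t\mapsto(x,1-t)$ is an ascent in $X\times[0,1]$.
\end{proof}

In metric semantics one often bounds all distances by $1$ and halves distances in order to solve domain equations -- see \cite{AmericaRutten1989}. The appropriate tensor product is then $X\otimes_1Y$, where the sum is truncated at $1$. On posets this is the cartesian product.

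\begin{cor}
Among domains with $\ee\leq1$, the FS-domains form the largest class which contains $[0,1]$ and is stable under $\otimes_1$, function spaces and halving of distances.
\end{cor}

\begin{proof}
Scaling and truncation preserve completeness and approximate identities, so the FS-domains form such a class, by Theorem \ref{closure}. Conversely, take $X$ in such a class. Halving three times, we may assume $\ee\leq\frac{1}{8}$. With $I=[0,\frac{3}{8}]$, the space $X\otimes I\otimes I=X\otimes_1I\otimes_1I$ is a retract of $X\otimes_1[0,1]\otimes_1[0,1]$. Thus $[X\to X\otimes I\otimes I]$ is a domain, by Lemma \ref{retract}, and Theorem \ref{main} applies.
\end{proof}

\section{Algebraic Domains}\label{Algebraic}

A point $x$ is \emph{finite} if $x\dd x=0$. A complete space is \emph{algebraic} if every point is the limit of a Cauchy net of finite points. Such nets are approximating, so algebraic spaces are domains.

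\begin{dfn}
A complete space is \emph{bifinite} if it has a net $f_\lambda\nearrow\id$ of morphisms with totally bounded ranges such that
\begin{equation}\label{projections}
\lim_\mu f_\lambda\ee(f_\mu f_\lambda f_\mu)=0,\qquad\text{for all }\lambda.
\end{equation}
\end{dfn}

Classical bifinite domains are examples, via their projections with finite range. So are totally bounded complete spaces, via the identity. We can now give the counterpart of Smyth's theorem.

\begin{thm}\label{smyth}
The bounded bifinite spaces form the largest closed class of algebraic domains with finite distances containing $[0,1]$.
\end{thm}

\begin{proof}
Let $(f_\lambda)$ witness that $X$ is bifinite. Choosing separating sets within the range of $f_\lambda$ shows that $\sep(f_\lambda)\leq f_\lambda\ee\,\id\rightarrow0$, so $(f_\lambda)$ is an approximate identity. For $y=f_\lambda(x)$, it follows from \eqref{sepwb}, \eqref{int1} and \eqref{projections} that
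\[y\dd y=\lim_\mu y\ee f_\mu(y)\leq\lim_\mu\big(f_\lambda\ee(f_\mu f_\lambda f_\mu)+f_\mu\ee\,\id\big)=0.\]
So $X$ is algebraic. Suppose $(g_\mu)$ witnesses that $Y$ is bifinite. The nets $f_\lambda\otimes g_\mu$ and $\Phi_{\lambda\mu}$ from the proof of Theorem \ref{closure} then satisfy \eqref{projections}, as the relevant distances are bounded by the sum of those for $X$ and $Y$. The range of $f_\lambda\otimes g_\mu$ is totally bounded. So is that of $\Phi_{\lambda\mu}$, because $g_\mu hf_\lambda$ is determined up to $2\epsilon$ by the values of $g_\mu h$ on a finite $\epsilon$-dense subset of the range of $f_\lambda$, and these values lie in the totally bounded range of $g_\mu$. Thus the bounded bifinite spaces form a closed class.

Conversely, let $X$ belong to any class as in the statement. By Theorem \ref{dichotomy}, $X$ is bounded and has an approximate identity $(g_\gamma)$. As $[X\to X]$ is algebraic, we have $f_\lambda\nearrow\id$ with $f_\lambda\dd f_\lambda=0$. For fixed $\lambda$, both $f_\mu f_\lambda f_\mu\nearrow f_\lambda$ and $g_\gamma f_\lambda\nearrow f_\lambda$, so \eqref{wb} yields \eqref{projections} as well as $f_\lambda\ee(g_\gamma f_\lambda)\rightarrow0$. Given $\epsilon>0$, take $\gamma$ with $f_\lambda\ee(g_\gamma f_\lambda)<\epsilon$ and with $\sep(g_\gamma)<\epsilon$, as witnessed by $M$. Every $y$ in the range of $f_\lambda$ then has some $m\in M$ with $y\ee m+m\ee y<2\epsilon$. So this range is totally bounded and $X$ is bifinite.
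\end{proof}

\section{Infinite Distances}\label{Infinite}

Theorem \ref{main} describes the bounded members of any closed class containing $[0,1]$, whatever its other members may be. However, the restriction to finite distances in Theorem \ref{dichotomy} is necessary. The obstruction comes from disjoint unions, much as in the classical theory without least elements -- see \cite[\S4.3]{AbramskyJung1994}.

\begin{prp}
If infinite distances are allowed then there is no largest closed class containing $[0,1]$.
\end{prp}

\begin{proof}
Call a space \emph{pointed} if it has a point $\bot$ with $\bot\ee=0$. Any product of pointed FS-domains, with the supremum distance, is a pointed FS-domain. Indeed, limits are coordinatewise, and we get an approximate identity by using approximate identities on finitely many coordinates and $\bot$ on the rest. Here the index set is the product of the finite sets of coordinates with all the given index sets.

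Let $\mathscr{U}$ consist of the disjoint unions of pointed FS-domains, with infinite distances between different summands. These are domains, as Cauchy nets eventually stay in one summand. A morphism on a pointed space has its range in one summand, so
\[\Big[\coprod_iX_i\to\coprod_jY_j\Big]=\coprod_\sigma\prod_i\,[X_i\to Y_{\sigma(i)}],\]
where $\sigma$ ranges over the maps between the index sets. As $\otimes$ distributes over disjoint unions, $\mathscr{U}$ is closed. It contains $[0,1]$, and also $\mathbb{N}$ with all non-zero distances infinite.

The FS-domains form another closed class, containing $[0,1]$ and the two point metric space $T$ of diameter $1$. A closed class containing both classes would contain $[\mathbb{N}\to T]$. This is a bounded metric space which is not compact, contradicting Theorem \ref{main}.
\end{proof}

Finally, the bound on the radii in Corollary \ref{balls} is also necessary.

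\begin{prp}
If $X$ is a domain then $X_+$ belongs to no closed class.
\end{prp}

\begin{proof}
The space $B=[0,\infty)$ of radii, with $r\ee s=(s-r)_+$, is a retract of $X_+$. By Lemma \ref{retract}, it suffices to show that $[B\to B\otimes B]$ is not a domain. Let $h_n(t)=(t-n)_+$, so that $(h_n,0)\nearrow(0,0)$ and $(0,h_n)\nearrow(0,0)$. If some morphism $(a,b)$ had $(a,b)\dd(0,0)<1$ then \eqref{wb} would give $n$ with $a,b\geq h_n-1$. As $(a,b)$ is nonexpansive, this would imply
\[2(t-n-1)\leq a(t)+b(t)\leq a(0)+b(0)+t,\]
which fails for large $t$. So $(0,0)$ has no approximating net.
\end{proof}

\begin{thebibliography}{Wag97}

\bibitem[AJ94]{AbramskyJung1994}
S. Abramsky and A. Jung. Domain theory. In \emph{Handbook of Logic in Computer Science}, volume 3, pages 1--168. Oxford University Press, 1994.

\bibitem[AR89]{AmericaRutten1989}
P. America and J. Rutten. Solving reflexive domain equations in a category of complete metric spaces. \emph{J. Comput. System Sci.}, 39:343--375, 1989.

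\bibitem[Bic17]{Bice2017}
T. Bice. Distance domains: Completeness. arXiv:1704.01024.

\bibitem[Bic19]{Bice2019}
T. Bice. Distance domains: Continuity. arXiv preprint, November 2019.

\bibitem[CY26]{ChenYang2026}
Y. Chen and D. Yang. Quantitative FS-domains over continuous t-norms. arXiv:2611.22843, 2026.

\bibitem[Gou13]{Goubault2013}
J. Goubault-Larrecq. \emph{Non-Hausdorff Topology and Domain Theory}. Cambridge University Press, 2013.

\bibitem[Jun90]{Jung1990}
A. Jung. The classification of continuous domains. In \emph{Proceedings of the Fifth Annual IEEE Symposium on Logic in Computer Science}, pages 35--40, 1990.

\bibitem[KW11]{KostanekWaszkiewicz2011}
M. Kostanek and P. Waszkiewicz. The formal ball model for $\mathcal{Q}$-categories. \emph{Math. Structures Comput. Sci.}, 21:41--64, 2011.

\bibitem[Law73]{Lawvere1973}
F. W. Lawvere. Metric spaces, generalized logic, and closed categories. \emph{Rend. Sem. Mat. Fis. Milano}, 43:135--166, 1973.

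\bibitem[Plo76]{Plotkin1976}
G. D. Plotkin. A powerdomain construction. \emph{SIAM J. Comput.}, 5:452--487, 1976.

\bibitem[Smy83]{Smyth1983}
M. B. Smyth. The largest cartesian closed category of domains. \emph{Theoret. Comput. Sci.}, 27:109--119, 1983.

\bibitem[Wag97]{Wagner1997}
K. R. Wagner. Liminf convergence in $\Omega$-categories. \emph{Theoret. Comput. Sci.}, 184:61--104, 1997.

\end{thebibliography}

\end{document}
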